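\documentclass[11pt]{article}
\usepackage[margin=1.1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[colorlinks]{hyperref}

\newtheorem{thm}{Theorem}
\newtheorem{lem}{Lemma}
\newtheorem{crl}{Corollary}
\newcommand{\R}{\mathbb{R}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\T}{\top}
\newcommand{\V}[1]{\mathbf{#1}}
\newcommand{\Vt}{\boldsymbol{\theta}}
\newcommand{\norm}[1]{\lVert #1\rVert}
\DeclareMathOperator{\diag}{diag}

\title{An Elementary Proof of Optimal Shrinkage\\ for Multidimensional Scaling}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Peterfreund and Gavish identified the unique asymptotically optimal way to
shrink the eigenvalues in Multidimensional Scaling (MDS) of noisy,
high-dimensional data. Their proof rests on the general theory of low-rank
perturbations of random matrices. We give a direct proof that replaces this
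theory by a change of basis and a geometric series. The only random matrix
results we quote are the standard bounds on the extreme singular values of a
Gaussian matrix. We show that the loss of any weighting of the MDS eigenvectors
is asymptotically a constant plus the squared distance from the weights to one
explicit vector. Optimality, uniqueness and the loss formulas are read off from
this identity. A short renewal argument handles the noise eigenvalues that cross
the bulk edge, which the original calculation leaves out.
\end{abstract}

\section{Introduction}

Multidimensional Scaling \cite{Torgerson} recovers a point cloud from its matrix
$\Delta$ of squared pairwise distances. It diagonalizes $S=-\frac12H\Delta H$,
where $H$ is the centering matrix, and uses the leading eigenvectors $\V u_i$ as
coordinates. Each is weighted by the square root $y_i$ of its eigenvalue.

High-dimensional noise inflates the $y_i$ and turns the $\V u_i$ away from the
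signal. Peterfreund and Gavish \cite{PG} therefore proposed the algorithm MDS+,
which uses shrunken weights $\eta^*(y_i)$. Their main theorem
\cite[Theorem 3]{PG} says that $\eta^*$ is the unique asymptotically optimal
continuous shrinker. A proof has to settle two issues, and we settle both with
the same change of basis.

\subsection{The signal eigenvalues and eigenvectors}

The first issue is to find the limits of the leading $y_i$ and of the overlaps
of the $\V u_i$ with the signal. In \cite{PG} these are imported from the theorems of
Benaych-Georges and Nadakuditi \cite{BGN}. The hypotheses of those theorems are
checked with the Mar\v{c}enko--Pastur law and the limit theorems for both
spectral edges.

We use none of these results. In a suitable basis the entries of the data matrix
converge, by the law of large numbers. The limiting eigenvalue equation is a
recursion with constant coefficients, whose only possible decaying solution is
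geometric. For a signal singular value $x$, aspect ratio $\beta$ and unit noise
level, its ratio is $\sqrt\beta/x^2$. The breakdown point of MDS is where this
ratio equals one, and summing the series gives $\eta^*$. The argument treats all
eigenvectors at once, so it needs no assumption on the competing shrinkers.

\subsection{Noise eigenvalues beyond the bulk edge}

The second issue is that $\eta^*$ is positive immediately above the bulk edge,
so noise eigenvalues that cross the edge enter the embedding. The loss
calculation in \cite{PG} retains only the terms of the supercritical signal
singular values. We show that the remaining terms vanish almost surely, because
$k$ noise eigenvalues cross the edge with probability at most $2^{-k}$.

\subsection{Related work}

\paragraph{Optimal shrinkage.}
The model, the loss, the shrinker and the loss formulas are those of \cite{PG}.
The limits of the leading singular values and vectors go back to
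\cite{BBP,Paul,BGN}. Shrinkage for matrix denoising and covariance estimation,
including comparison with arbitrary weights, is developed in
\cite{SN,Nadakuditi,GD,DGJ}.

\paragraph{Tridiagonal models.}
Our change of basis is not new. Its scalar form for Gaussian matrices is due to
Trotter \cite{Trotter} and Silverstein \cite{Silverstein}; see also \cite{DE}.
Bloemendal and Vir\'ag \cite{BV1,BV2} adapted it to spiked matrices, and observed
that the spikes become a boundary condition. Their work on critical fluctuations
is the closest to ours in method; we need only a much cruder, deterministic
limit. Outliers have also been studied through spectral measures \cite{Noiry}
and through Jacobi matrices produced by the Lanczos algorithm \cite{ADT}.

\paragraph{Eigenvalues that leave the bulk.}
Gavish and Donoho \cite{GD} avoid these by considering shrinkers that vanish on
a margin above the edge. Donoho, Gavish and Johnstone \cite{DGJ,Johnstone} reduce
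to pure noise by interlacing, as we do. They then obtain convergence in
probability from asymptotics of Laguerre polynomials. Our replacement for that
step is a discrete relative of the counting of eigenvalues by explosions and
restarts in \cite{RRV}.

\subsection{Outline}

Section \ref{S:setup} describes the model. The results are stated in
Section \ref{S:results}, discussed in Section \ref{S:discussion} and proved in
Section \ref{S:proofs} for $\beta\le1$. The Appendix supplies the one change
needed for $\beta>1$.

\section{Problem setup}\label{S:setup}

\subsection{Notation}

We write $\norm{\cdot}$ for the Euclidean and operator norms, $\norm{\cdot}_F$ for
the Frobenius norm, and $\norm{\cdot}_*$ for the sum of the singular values. The
standard basis vectors are $\V e_i$, the centering matrix is
$H=I_n-\frac1n\V1\V1^\T$, and $a_+=\max(a,0)$. The index $n$ is often suppressed.

\subsection{Asymptotic model}

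Fix $\sigma>0$, a dimension $d$, and $\V x=(x_1,\ldots,x_d)$ with
$x_1>\cdots>x_d>0$. The true points are the rows of an $n\times d$ matrix
$X_n=HX_n$ with singular values $\V x$. We observe the squared distances $\Delta$
between the rows of
\[
 Y_n=[X_n,0]\,R_n+Z_n\in\R^{n\times p},\qquad R_n\in O(p).
\]
Here $p=p_n$, and with $m=n-1$ we assume that $\beta_n=m/p\to\beta\in(0,\infty)$.

As in \cite{PG}, the entries of $Z_n$ are i.i.d.\ with mean zero and variance
$\sigma^2/p$, and the law of $Z_n$ is invariant under orthogonal transformations
on both sides. \emph{These assumptions force the noise to be Gaussian.} Indeed,
rotating two columns by $\pi/4$ shows that the characteristic function of an
entry satisfies $\chi(s)=\chi(s/\sqrt2)^2$. Hence
$\chi(s)=\chi(2^{-k/2}s)^{2^k}\to e^{-\sigma^2s^2/(2p)}$ as $k\to\infty$.

\subsection{Shrinkage and loss}

Expanding the squared distances gives $S=(HY_n)(HY_n)^\T$. Almost surely $HY_n$
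has rank $\nu=\min(m,p)$. Let $y_1\ge\cdots\ge y_\nu>0$ be its singular values and
$\V u_1,\ldots,\V u_\nu$ its left singular vectors. Weights $\V h\in[0,\infty)^\nu$
define a centered embedding and its loss,\footnote{This is the Frobenius form of
the loss, used throughout the proofs in \cite{PG}. When $n\le p$ the estimator
there has one more term. It is proportional to $\V1$ and is removed by the
centering in the loss.}
\[
 \hat X=\sum_{i=1}^\nu h_i\V u_i\V e_i^\T\in\R^{n\times p},\qquad
 L_n(\V h)=\min_{R\in O(p)}\norm{\hat XR-[X_n,0]}_F^2 .
\]
The signs of the $\V u_i$ do not affect the loss. For a shrinker
$\eta:[0,\infty)\to[0,\infty)$, we write $L_n(\eta)$ for the loss of the weights
$h_i=\eta(y_i)$.

For $x>\sigma\beta^{1/4}$ put
\[
 y(x)=\frac{\sqrt{(x^2+\sigma^2)(x^2+\beta\sigma^2)}}{x},\qquad
 \theta(x)=\sqrt{\frac{x^4-\beta\sigma^4}{x^2+\beta\sigma^2}} .
\]
The function $y(x)$ increases from the bulk edge $\sigma(1+\sqrt\beta)$ to
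infinity. Its inverse is
\[
 x(y)=\frac{\sigma}{\sqrt2}\sqrt{(y/\sigma)^2-1-\beta+
 \sqrt{\big((y/\sigma)^2-1-\beta\big)^2-4\beta}} .
\]
The shrinker of \cite{PG} is $\eta^*_\beta(y)=0$ for $y\le\sigma(1+\sqrt\beta)$, and
otherwise
\[
 \eta^*_\beta(y)=\theta(x(y))
 =\sigma\sqrt{(x(y)/\sigma)^2-\beta-\frac{\beta(1-\beta)}{(x(y)/\sigma)^2+\beta}} .
\]
It is continuous and non-decreasing. The MDS+ algorithm \cite[Table 2]{PG} applies
it with the aspect ratio of the data, that is, it uses $\eta^*_{\beta_n}$.

\section{Results}\label{S:results}

Let $t=\#\{i:x_i>\sigma\beta^{1/4}\}$ and
$\Vt=(\theta(x_1),\ldots,\theta(x_t),0,\ldots,0)\in\R^\nu$. Define
\[
 L^*(\V x)=\norm{\V x}^2-\norm{\Vt}^2
 =\sum_{i=1}^t\beta\sigma^2\,\frac{x_i^2+\sigma^2}{x_i^2+\beta\sigma^2}
 +\sum_{i=t+1}^dx_i^2 .
\]
We first state the main theorem of \cite{PG}, together with the value of the
optimal loss (Theorems 3 and 4 there).

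\begin{thm}\label{thm:main}
For every $\beta\in(0,\infty)$ the following hold.
\begin{enumerate}
\item[(a)] For every $d$ and $\V x$, almost surely
 $\liminf_n\inf_{\V h}L_n(\V h)\ge L^*(\V x)$. In particular, no shrinker has
 asymptotic loss below $L^*(\V x)$.
\item[(b)] For every $d$ and $\V x$, MDS+ attains this bound:
 $L_n(\eta^*_{\beta_n})\to L^*(\V x)$ almost surely. One may replace
 $\eta^*_{\beta_n}$ by $\eta^*_\beta$ if $(\beta_n-\beta)_+=o(n^{-2/3})$.
\item[(c)] Suppose that a continuous shrinker $\eta$ satisfies
 $L_n(\eta)\to L^*(\V x)$ almost surely for every $\V x$. Then $\eta=\eta^*_\beta$
 on $[\sigma|1-\sqrt\beta|,\infty)$. If $\eta$ is non-decreasing, as the
 shrinkers of \cite{PG} are, then $\eta=\eta^*_\beta$ everywhere.
\end{enumerate}
\end{thm}

All three parts come from one approximate identity, which is uniform in the
weights.

\begin{thm}\label{thm:regret}
There are random numbers $\delta_n$, tending to zero almost surely, such that for
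all $\V h\in[0,\infty)^\nu$,
\[
 \Big|L_n(\V h)-L^*(\V x)-\norm{\V h-\Vt}^2\Big|
 \le\delta_n\big(1+\norm{\V h-\Vt}^2\big).
\]
\end{thm}

The identity also gives the results on classical MDS and hard thresholding
\cite[Theorems 1, 2 and 5]{PG}.

\begin{crl}\label{crl}
(a) The loss of classical MDS in a fixed dimension $r$, which has weights
$h_i=y_i1_{[i\le r]}$, converges almost surely to
\[
 L^*(\V x)+\sum_{i\le\min(r,t)}\big(y(x_i)-\theta(x_i)\big)^2
 +\sum_{r<i\le t}\theta(x_i)^2+(r-t)_+\,\sigma^2(1+\sqrt\beta)^2 .
\]
(b) Among the hard thresholding rules $h_i=y_i1_{[y_i>\lambda]}$, exactly one is
asymptotically optimal for every $\V x$. Its threshold is
$\lambda^*=y(\sigma\sqrt\alpha)>\sigma(1+\sqrt\beta)$, where $\alpha$ is the only
positive root of $P(z)=-3z^3+(2\beta+1)z^2+(\beta^2+6\beta)z+\beta^2$.
\end{crl}

\section{Discussion}\label{S:discussion}

\noindent\emph{Finite and limiting aspect ratios.}
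The symbol $\beta$ in \cite{PG} denotes both $\beta_n$ and its limit.
Theorem \ref{thm:main} covers MDS+ along every sequence $p_n$. For $\eta^*_\beta$
applied to the first $t$ singular values only, which is the estimator in the loss
calculation of \cite{PG}, our proof also needs no rate.

For the full estimator with $\eta^*_\beta$, some rate is necessary. Suppose that
$\beta<1$ but the aspect ratios tend to $\beta'\in(\beta,1)$. By
Lemma \ref{lem:limits}(iii) below, a compact subinterval of
$(\sigma(1+\sqrt\beta),\sigma(1+\sqrt{\beta'}))$ contains a diverging number of the
$y_i$, so $L_n(\eta^*_\beta)\to\infty$. Now take $\beta^{(k)}\downarrow\beta$ and
$p_n=\lceil m/\beta^{(k)}\rceil$ for $n_k\le n<n_{k+1}$. Choose $n_k$ so large that
$\PP(L_{n_k}(\eta^*_\beta)<k)\le2^{-k}$. Then $\beta_n\to\beta$, yet
$L_n(\eta^*_\beta)$ is almost surely unbounded.

\medskip
\noindent\emph{Scope of the method.}
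The theorems of \cite{BGN} allow a general noise spectrum, and the calculation in
\cite{Johnstone} gives sharp constants. Our argument gives neither, since
Theorem \ref{thm:main} needs neither. We take $\sigma$ to be known, as the main
theorem of \cite{PG} does.

\section{Proofs}\label{S:proofs}

\subsection{Notation and Gaussian norm bounds}

We use the following bounds for a $k\times l$ matrix $G$ with independent standard
Gaussian entries:
\begin{equation}\label{eq:gauss}
 \PP\big(\norm G>\sqrt k+\sqrt l+s\big)\le e^{-s^2/2}\quad(s>0),\qquad
 \PP\big(\norm G>\sqrt k+\sqrt l\big)\le\tfrac12 .
\end{equation}
The first, together with $\mathbb E\norm G\le\sqrt k+\sqrt l$, is
\cite[Theorem II.13]{DS}. The second follows because the median of a convex
function of a Gaussian vector is at most its mean \cite{Kwapien}.

By scaling, assume $\sigma=1$. Choose an orthonormal basis of $\V1^\perp$ that
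begins with the left singular vectors of $X_n$, and rotate $\R^d$ and $\R^p$ to
match the right singular vectors. Then $HY_n$ becomes the $m\times p$ matrix
\[
 M=\begin{bmatrix}\diag(\V x)&0\\0&0\end{bmatrix}+\frac{G}{\sqrt p}
 =\begin{bmatrix}A\\W\end{bmatrix},
\]
where $A$ consists of the first $d$ rows and $W$ is pure noise. In these
coordinates $X_n^\T\V u_i$ is $\diag(\V x)$ times the first $d$ coordinates of
$\V u_i$. By \eqref{eq:gauss} and the Borel--Cantelli lemma, almost surely
\begin{equation}\label{eq:W}
 \norm W\le1+\sqrt{\beta_n}+2\sqrt{(\log n)/p}\qquad\text{for all large }n.
\end{equation}

\subsection{A basis in which the data converge}\label{SS:basis}

The positive eigenvalues of
$D(M)=\left[\begin{smallmatrix}0&M\\M^\T&0\end{smallmatrix}\right]$ are the $y_i$.
The corresponding eigenvectors $(\V u_i,\V v_i)$, with $\V v_i$ the right singular
vectors, are orthogonal and have length $\sqrt2$.

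Choose $Q\in O(p)$, depending only on $A$, such that $AQ=[A_0,0]$ with
$A_0=(AA^\T)^{1/2}$. The matrix $M_1=(WQ)^\T$ has i.i.d.\ $\mathcal N(0,1/p)$
entries and is independent of $A$. Rotate the last $p$ coordinates of $D(M)$ by
$Q$ and move them directly after the first $d$. This gives
\[
 \begin{bmatrix}
 0&[A_0,0]&0\\ [A_0,0]^\T&0&M_1\\ 0&M_1^\T&0
 \end{bmatrix},
\]
whose lower right corner is $D(M_1)$. The step fixes the first $d$ coordinates, so
we can repeat it on $D(M_1)$ without disturbing $A_0$. Continue while the current
matrix $M_k$ has at least $d$ rows and $d$ columns. We obtain
\[
 J_n=\begin{bmatrix}
 0&A_0\\ A_0&0&A_1\\ &A_1&0&A_2\\ &&A_2&0&\ddots\\ &&&\ddots&\ddots
 \end{bmatrix},
\]
with independent $d\times d$ blocks $A_k$ and a final unreduced corner. The number
of steps tends to infinity with $n$.

The matrix $A_k^2$ is the Gram matrix of the first $d$ rows of $M_k$, where
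$M_0=M$. For fixed $k$ these rows have $p-O(1)$ entries if $k$ is even, and
$m-O(1)$ entries if $k$ is odd. Each entry of $A_k^2$ has fourth central moment
$O(n^{-2})$. By Markov's inequality and Borel--Cantelli, almost surely
\begin{equation}\label{eq:blocks}
 A_0\to\big(I+\diag(\V x)^2\big)^{1/2},\qquad
 A_k\to\sqrt\beta\,I\ \ (k\text{ odd}),\qquad
 A_k\to I\ \ (k\ge2\text{ even}).
\end{equation}

Fix an outcome for which \eqref{eq:W} and \eqref{eq:blocks} hold. Pad $J_n$ with
zeros, so that it acts on square-summable sequences $w=(w_0,w_1,\ldots)$ with
$w_k\in\R^d$. Let $J$ be the operator built from the limiting blocks. The norms
$\norm{J_n}\le\norm{A_0}+\norm W$ are bounded. The convergence
$J_n\psi\to J\psi$, which is clear for finitely supported $\psi$, therefore holds
for every $\psi$. Since $\norm{D(M_1)}=\norm W$, we also have
\begin{equation}\label{eq:form}
 \langle z,J_nz\rangle\le2\langle z_0,A_0z_1\rangle+\norm W\,\norm z^2
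 \qquad\text{for all }z.
\end{equation}

\subsection{Limits of the singular values and vectors}

\begin{lem}\label{lem:J}
The positive eigenvalues of $J$ are $y(x_1)>\cdots>y(x_t)$, and they are simple.
The eigenvalue $y(x_j)$ has an eigenvector $\varphi^j$ of length $\sqrt2$ with
$x_j\varphi^j_0=\theta(x_j)\V e_j$. The interval $(|1-\sqrt\beta|,1+\sqrt\beta)$
lies in the spectrum of $J$. If $\beta\le1$, then $Jw=0$ implies $w_0=0$.
\end{lem}

\begin{proof}
The limiting blocks are diagonal, so $J$ is a direct sum of $d$ scalar operators,
one for each $x=x_j$. Put $a=\sqrt{1+x^2}$ and $b=\sqrt\beta$. For a scalar sequence
$(f_0,g_0,f_1,g_1,\ldots)$ the eigenvalue equations are
\[
 yf_0=ag_0,\quad yg_0=af_0+bf_1,\qquad
 yf_k=bg_{k-1}+g_k,\quad yg_k=f_k+bf_{k+1}\quad(k\ge1).
\]
If $y=0$ and $b\le1$, they give $|f_0|\le|f_1|\le\cdots$, so square-summability
forces $f_0=0$. If $y>0$, eliminating $f$ leaves
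\[
 (y^2-1-\beta)g_0=x^2g_0+bg_1,\qquad
 (y^2-1-\beta)g_k=b(g_{k-1}+g_{k+1})\quad(k\ge1).
\]
The characteristic roots of the recursion have product one. A nonzero
square-summable solution must therefore be $g_k=g_0\rho^k$, with $|\rho|<1$ and
$y^2-1-\beta=b(\rho+1/\rho)$. The equation for $g_0$ then says that $\rho=b/x^2$. So
there is a positive eigenvalue exactly when $x>\beta^{1/4}$, and it satisfies
$y^2=1+\beta+x^2+\beta/x^2=y(x)^2$.

Changing the sign of $g$ gives an eigenvector for $-y$. The two eigenvectors are
orthogonal, so $\norm f=\norm g$. Normalize both norms to one. Then
$g_0^2=1-\rho^2$, and
\[
 x^2f_0^2=\frac{x^2(1+x^2)(1-\beta/x^4)}{y(x)^2}
 =\frac{x^4-\beta}{x^2+\beta}=\theta(x)^2 .
\]

Finally, if $|1-b|<y<1+b$, the characteristic roots are distinct and have modulus
one. The solution with $g_0=1$ is then bounded and not square-summable. Its
truncations $\psi$ satisfy $\norm{(J-y)\psi}=O(1)$ and $\norm\psi\to\infty$, so $y$ is
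in the spectrum.
\end{proof}

\begin{lem}\label{lem:limits}
Almost surely, with suitable signs for the $\V u_j$:
\begin{enumerate}
\item[(i)] $y_j\to y(x_j)$ and $X_n^\T\V u_j\to\theta(x_j)\V e_j$ for $j\le t$;
\item[(ii)] $\limsup y_{t+1}\le1+\sqrt\beta$ and
 $\max_{t<i\le\nu}\norm{X_n^\T\V u_i}\to0$;
\item[(iii)] $\min_{i>t}|y_i-y|\to0$ for every $y\in(|1-\sqrt\beta|,1+\sqrt\beta)$.
\end{enumerate}
\end{lem}

\begin{proof}
Take any indices $i=i(n)\le\nu$ along any subsequence. Let $w^n$ be the eigenvector
of $J_n$ corresponding to $(\V u_i,\V v_i)$, so that
$X_n^\T\V u_i=\diag(\V x)w^n_0$. Along a further subsequence, $y_i\to y\ge0$ and
$w^n\to w$ weakly. Passing to the limit in
$\langle J_n\psi,w^n\rangle=y_i\langle\psi,w^n\rangle$ gives $Jw=yw$. There are two
cases.

\emph{Case 1: $y\le1+\sqrt\beta$.} Lemma \ref{lem:J} gives $w_0=0$, so
$X_n^\T\V u_i\to0$.

\emph{Case 2: $y>1+\sqrt\beta$.} The bounded sequence $z^n=w^n-w$ satisfies
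$z^n_0\to0$ and $(J_n-y)z^n\to0$. By \eqref{eq:form} and \eqref{eq:W},
\[
 y\norm{z^n}^2=\langle z^n,J_nz^n\rangle+o(1)
 \le(1+\sqrt\beta)\norm{z^n}^2+o(1).
\]
Hence $w^n\to w$ in norm. By Lemma \ref{lem:J}, $y=y(x_j)$ and $w=\pm\varphi^j$ for
some $j\le t$.

Conversely, for a unit vector $\psi$, the distance from $y$ to the spectrum of
$J_n$ is at most $\norm{(J_n-y)\psi}$, which tends to $\norm{(J-y)\psi}$. So every
positive point of the spectrum of $J$ is within $o(1)$ of some $y_i$. In
particular, for each $j\le t$ we may select a singular value tending to $y(x_j)$.

The unselected singular values cannot fall under Case 2 along any subsequence,
since two orthogonal vectors cannot both approach $\pm\varphi^j$. They all fall
under Case 1, so the selected ones are eventually $y_1,\ldots,y_t$ in this order.
Now Case 2 gives (i), Case 1 gives (ii), and the preceding paragraph gives (iii).
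\end{proof}

\subsection{The loss of an arbitrary weighting}

\begin{proof}[Proof of Theorem \ref{thm:regret}]
The singular value decomposition shows that
$\max_{R\in O(p)}\operatorname{tr}(R^\T C)=\norm C_*$ for any $p\times p$ matrix $C$.
This gives the usual Procrustes formula
\[
 L_n(\V h)=\norm{\V x}^2+\norm{\V h}^2-2\norm{\hat X^\T X_n}_* .
\]
The $i$-th row of $\hat X^\T X_n$ is $h_i\V u_i^\T X_n$. By Lemma \ref{lem:limits},
there is $\varepsilon_n\to0$ such that $X_n^\T\V u_i$ is within $\varepsilon_n$ of
$\theta(x_i)\V e_i$ for $i\le t$, and of $0$ for $i>t$. Replacing these vectors by
their limits produces a diagonal matrix whose singular values sum to
$\langle\V h,\Vt\rangle$. The error matrix has $d$ columns and Frobenius norm at
most $\varepsilon_n\norm{\V h}$, so its singular values sum to at most
$\sqrt d\,\varepsilon_n\norm{\V h}$. Completing the square,
\[
 \Big|L_n(\V h)-L^*(\V x)-\norm{\V h-\Vt}^2\Big|
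 \le2\sqrt d\,\varepsilon_n\norm{\V h}.
\]
Since $\norm{\V h}\le(1+\norm\Vt)(1+\norm{\V h-\Vt}^2)$, we may take
$\delta_n=2\sqrt d\,(1+\norm\Vt)\,\varepsilon_n$.
\end{proof}

\subsection{Counting eigenvalues beyond the bulk edge}

\begin{lem}\label{lem:renewal}
Let $T$ be a random symmetric tridiagonal matrix with zero diagonal and
independent entries above the diagonal. Fix $s\ge0$, and let $N(T)$ be the number
of eigenvalues of $T$ greater than $s$. If $\PP(N(T)\ge1)\le q$, then
$\PP(N(T)\ge k)\le q^k$ for all $k\ge1$.
\end{lem}

\begin{proof}
We use induction on $k$, for all such matrices at once. Let $\tau$ be the least $j$
for which the leading $j\times j$ block of $T$ has an eigenvalue greater than $s$.
By Cauchy interlacing, $\tau$ exists exactly when $N(T)\ge1$.

Suppose that $\tau=j$, and delete row and column $j$. What remains is the direct
sum of a leading block with no eigenvalue greater than $s$ and a trailing block
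$T_j$. Interlacing gives $N(T)\le1+N(T_j)$. The block $T_j$ is independent of the
event $\{\tau=j\}$. It also satisfies the hypothesis, because $N(T_j)\le N(T)$
always. Therefore
\[
 \PP(N(T)\ge k+1)\le\sum_j\PP(\tau=j)\,\PP(N(T_j)\ge k)\le q\cdot q^k.\qedhere
\]
\end{proof}

Apply the reduction of Section \ref{SS:basis} to $W$, with blocks of size one. It
stops only when the current matrix is empty, so it turns $D(W)$ into a matrix $T$
as in Lemma \ref{lem:renewal}. By \eqref{eq:gauss} we may take
$s=1+\sqrt{\beta_n}$ and $q=\frac12$. With $k=\lceil2\log_2n\rceil$, Borel--Cantelli
shows that almost surely
\begin{equation}\label{eq:count}
 W\text{ has }O(\log n)\text{ singular values greater than }1+\sqrt{\beta_n}.
\end{equation}

\subsection{The optimal shrinker}

\begin{proof}[Proof of Theorem \ref{thm:main}]
Once $\delta_n\le1$, Theorem \ref{thm:regret} gives
$L_n(\V h)\ge L^*(\V x)-\delta_n$ for all $\V h$. This proves (a). It also shows
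that a sequence of weights has loss tending to $L^*(\V x)$ if and only if
$\norm{\V h-\Vt}\to0$.

(b) Let $h_i=\eta^*_{\beta_n}(y_i)$. For $i\le t$ we have $h_i\to\theta(x_i)$, by
Lemma \ref{lem:limits}(i) and the continuity of $\eta^*_\beta(y)$ in $(\beta,y)$.
For any $\beta$ and any $y=y(x)$ above the edge,
\begin{equation}\label{eq:holder}
 \eta^*_\beta(y)^4\le\Big(x^2-\frac\beta{x^2}\Big)^2
 =\big(y^2-(1+\sqrt\beta)^2\big)\big(y^2-(1-\sqrt\beta)^2\big)
 \le2y^3\,(y-1-\sqrt\beta).
\end{equation}
With Lemma \ref{lem:limits}(ii), this gives $h_i\to0$ for $t<i\le d$. By
interlacing, $y_{d+i}$ is at most the $i$-th singular value of $W$. Hence
\eqref{eq:W}, \eqref{eq:count} and \eqref{eq:holder} give
\[
 \sum_{i>d}h_i^2=O\Big(\log n\cdot\Big(\frac{\log n}{n}\Big)^{1/4}\Big)\to0 .
\]
Thus $\norm{\V h-\Vt}\to0$, which proves the claim for MDS+.

For $h_i=\eta^*_\beta(y_i)$ with $(\beta_n-\beta)_+=o(n^{-2/3})$, the same estimates
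cover all terms except those with $1+\sqrt\beta<y_i\le1+\sqrt{\beta_n}$. Each of
these has $h_i^2=o(n^{-1/3})$ by \eqref{eq:holder}. Deleting $o(n^{1/3})$ rows of $W$
leaves at most $\beta p$ rows, and for the remaining matrix \eqref{eq:count} holds
at the level $1+\sqrt\beta$. By interlacing there are $o(n^{1/3})$ such terms, so
their sum also tends to zero.

(c) Take $d=1$ and any $x>\beta^{1/4}$. The weights $h_i=\eta(y_i)$ must satisfy
$\norm{\V h-\Vt}\to0$. Lemma \ref{lem:limits}(i) then gives $\eta(y(x))=\theta(x)$,
and Lemma \ref{lem:limits}(iii) gives $\eta=0$ on $(|1-\sqrt\beta|,1+\sqrt\beta)$.
Continuity covers the endpoints. A non-decreasing, nonnegative $\eta$ also vanishes
to the left of this interval.
\end{proof}

\subsection{Classical MDS and hard thresholding}

\begin{proof}[Proof of Corollary \ref{crl}]
(a) By Lemma \ref{lem:limits}, $y_i\to y(x_i)$ for $i\le t$, and
$y_i\to1+\sqrt\beta$ for each fixed $i>t$. Substitute these limits in
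Theorem \ref{thm:regret}.

(b) By Theorem \ref{thm:regret}, keeping an index $i\le t$ adds
$(y(x_i)-\theta(x_i))^2$ to the limiting loss, and dropping it adds
$\theta(x_i)^2$. At $x=x_i$, the first cost minus the second has the sign of
\[
 y(x)^2-4\theta(x)^2=\frac{P(x^2)}{x^2(x^2+\beta)} .
\]
By Descartes' rule of signs, $P$ has exactly one positive root $\alpha$, where it
changes from positive to negative. The display gives $P(\sqrt\beta)>0$, so
$\alpha>\sqrt\beta$. Thus $\lambda^*$ makes a cheapest choice for each $i\le t$, and
eventually drops every $i>t$, at no cost. Any other $\lambda$ makes the strictly
costlier choice when $d=1$ and $y(x_1)$ lies strictly between $\lambda^*$ and
$\max(\lambda,1+\sqrt\beta)$.
\end{proof}

\section{Conclusion}

The optimality of MDS+ can be proved without the limiting spectral distribution or
its integral transforms. One change of basis reduces the signal eigenvectors to
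geometric sequences, and the count of stray noise eigenvalues to a renewal
argument. The excess loss is then a squared Euclidean distance, whose minimizer is
the shrinker of Peterfreund and Gavish.

\appendix
\section*{Appendix: The case $\beta>1$}

We used $\beta\le1$ only for $y=0$ in Case 1 of Lemma \ref{lem:limits}. When
$\beta>1$ this value cannot occur. For $k\ge l$, the smallest singular value of a
$k\times l$ standard Gaussian matrix is below $\sqrt k-\sqrt l-s$ with probability
at most $e^{-s^2/2}$ \cite[Theorem II.13]{DS}. Since $M^\T M\succeq W^\T W$,
Borel--Cantelli gives $\liminf y_\nu\ge\sqrt\beta-1>0$ almost surely. The rest of
Section \ref{S:proofs} applies unchanged.

\begin{thebibliography}{99}

\bibitem{Torgerson} W.~S. Torgerson. Multidimensional scaling: I. Theory and
method. \emph{Psychometrika} 17 (1952), 401--419.

\bibitem{PG} E.~Peterfreund and M.~Gavish. Multidimensional scaling of noisy high
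dimensional data. \emph{Appl. Comput. Harmon. Anal.} 51 (2021), 333--373. Our
numbering and comments refer to the January 2018 version, arXiv:1801.10229.

\bibitem{BGN} F.~Benaych-Georges and R.~R. Nadakuditi. The singular values and
vectors of low rank perturbations of large rectangular random matrices.
\emph{J. Multivariate Anal.} 111 (2012), 120--135.

\bibitem{BBP} J.~Baik, G.~Ben Arous and S.~P\'ech\'e. Phase transition of the
largest eigenvalue for nonnull complex sample covariance matrices.
\emph{Ann. Probab.} 33 (2005), 1643--1697.

\bibitem{Paul} D.~Paul. Asymptotics of sample eigenstructure for a large
dimensional spiked covariance model. \emph{Statist. Sinica} 17 (2007), 1617--1642.

\bibitem{SN} A.~A. Shabalin and A.~B. Nobel. Reconstruction of a low-rank matrix in
the presence of Gaussian noise. \emph{J. Multivariate Anal.} 118 (2013), 67--76.

\bibitem{Nadakuditi} R.~R. Nadakuditi. OptShrink: an algorithm for improved
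low-rank signal matrix denoising by optimal, data-driven singular value shrinkage.
\emph{IEEE Trans. Inform. Theory} 60 (2014), 3002--3018.

\bibitem{GD} M.~Gavish and D.~L. Donoho. Optimal shrinkage of singular values.
\emph{IEEE Trans. Inform. Theory} 63 (2017), 2137--2152.

\bibitem{DGJ} D.~L. Donoho, M.~Gavish and I.~M. Johnstone. Optimal shrinkage of
eigenvalues in the spiked covariance model. \emph{Ann. Statist.} 46 (2018),
1742--1778.

\bibitem{Trotter} H.~F. Trotter. Eigenvalue distributions of large Hermitian
matrices; Wigner's semi-circle law and a theorem of Kac, Murdock, and Szeg\H{o}.
\emph{Adv. Math.} 54 (1984), 67--82.

\bibitem{Silverstein} J.~W. Silverstein. The smallest eigenvalue of a large
dimensional Wishart matrix. \emph{Ann. Probab.} 13 (1985), 1364--1368.

\bibitem{DE} I.~Dumitriu and A.~Edelman. Matrix models for beta ensembles.
\emph{J. Math. Phys.} 43 (2002), 5830--5847.

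\bibitem{BV1} A.~Bloemendal and B.~Vir\'ag. Limits of spiked random matrices I.
\emph{Probab. Theory Related Fields} 156 (2013), 795--825.

\bibitem{BV2} A.~Bloemendal and B.~Vir\'ag. Limits of spiked random matrices II.
\emph{Ann. Probab.} 44 (2016), 2726--2769.

\bibitem{Noiry} N.~Noiry. Spectral measures of spiked random matrices.
arXiv:1903.11731, 2019.

\bibitem{ADT} C.~Abi Younes, X.~Ding and T.~Trogdon. A Lanczos-based algorithmic
approach for spike detection in large sample covariance matrices.
arXiv:2504.03066, 2025.

\bibitem{Johnstone} I.~M. Johnstone. Tail sums of Wishart and GUE eigenvalues
beyond the bulk edge. arXiv:1704.06398, 2017.

\bibitem{RRV} J.~A. Ram\'irez, B.~Rider and B.~Vir\'ag. Beta ensembles, stochastic
Airy spectrum, and a diffusion. \emph{J. Amer. Math. Soc.} 24 (2011), 919--944.

\bibitem{DS} K.~R. Davidson and S.~J. Szarek. Local operator theory, random
matrices and Banach spaces. In \emph{Handbook of the Geometry of Banach Spaces},
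Vol.~I, North-Holland, 2001, 317--366.

\bibitem{Kwapien} S.~Kwapie\'n. A remark on the median and the expectation of
convex functions of Gaussian vectors. In \emph{Probability in Banach Spaces 9},
Progr. Probab. 35, Birkh\"auser, 1994, 271--272.

\end{thebibliography}
\end{document}
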